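# A short proof of the homogenization theorem for high-contrast Mumford–Shah energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pellet, Scardia and Zeppieri determined the Γ-limit of the Mumford–Shah energy of a periodic composite whose inclusions have vanishing toughness. We give a direct proof that uses only textbook facts about $BV$ functions. It needs no regularity theory for minimizers, no $SBV$ extension or density theorem, no integral representation theorem and no earlier homogenization result. The hardest step, the supercritical regime, becomes an estimate on the circulation of the approximate gradient around small squares. As a complement, we show that no subsequence is needed in the critical regime.

## 1. Introduction

### The theorem

Let $n\ge2$ and let $\Omega\subset\mathbb R^n$ be bounded and open. Write $\mathcal H=\mathcal H^{n-1}$, $Q_r=(-r/2,r/2)^n$, $Q=Q_1$ and $u_\xi(x)=\xi\cdot x$. Let $\pi_M$ denote truncation at the levels $\pm M$.

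The space $SBV^2$ consists of the $u\in SBV$ with $\nabla u\in L^2$ and $\mathcal H(S_u)<\infty$. The space $GSBV^2(\Omega)$ consists of the $u\in L^1(\Omega)$ that satisfy these two bounds and have all truncations in $SBV(\Omega)$. The symbols $\nabla u$ and $\partial_iu$ always denote approximate derivatives.

The *matrix* is $P=\mathbb R^n\setminus(\mathbb Z^n+\overline Q_{1/2})$, and the removed cubes are the *inclusions*. Let $0<\beta_\varepsilon\le1$ satisfy
$$\beta_\varepsilon\to0,\qquad \beta_\varepsilon/\varepsilon\to\ell\in[0,\infty].$$
The toughness $b_\varepsilon$ equals $1$ on $\varepsilon P$ and $\beta_\varepsilon$ outside $\varepsilon\overline P$. The interface $\varepsilon\partial P$ may be assigned to either phase; the proof covers both conventions. Set
$$F_\varepsilon(u,A)=\int_A|\nabla u|^2dx+\int_{S_u\cap A}b_\varepsilon\,d\mathcal H .$$
Put $F_\varepsilon(u)=F_\varepsilon(u,\Omega)$ on $GSBV^2(\Omega)$, and $F_\varepsilon=+\infty$ elsewhere in $L^1(\Omega)$. We write $MS$ for the same functional with toughness $1$ everywhere.

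We say that $u_\varepsilon\to u$ *in the matrix* if $\|u_\varepsilon-u\|_{L^1(\Omega\cap\varepsilon P)}\to0$. This is the convergence of [PSZ, Definition 3.1], as one sees by redefining $u_\varepsilon=u$ in the inclusions.

Let $Q^\nu$ be a unit cube centred at $0$ with a face orthogonal to $\nu\in\mathbb S^{n-1}$, and let $H^\nu=\{x\cdot\nu>0\}$. The energy densities of the perforated medium are
$$\hat f(\xi)=\inf\Big\{\int_{Q\cap P}|\xi+\nabla w|^2:\ w\in H^1_{\rm per}(Q\cap P)\Big\},\qquad \hat g(\nu)=\lim_{T\to\infty}g_T(\nu),$$
where
$$g_T(\nu)=T^{1-n}\inf\big\{\mathcal H(\partial^*E\cap TQ^\nu\cap P):\ E\triangle H^\nu\Subset TQ^\nu\big\}\le1 .$$
Here $E\subset\mathbb R^n$ has locally finite perimeter. Using partitions of $TQ^\nu\cap P$ instead, as in [PSZ], gives the same number, since they can be extended by $\chi_{H^\nu}$. We reprove in Section 3 that the limit exists.

**Theorem 1.** *Every sequence $\varepsilon\to0$ has a subsequence for which there is a continuous $f:\mathbb R^n\to[0,\infty)$ with the following properties. Define*
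$$F(u)=\int_\Omega f(\nabla u)\,dx+\int_{S_u}\hat g(\nu_u)\,d\mathcal H$$
*on $GSBV^2(\Omega)$, and $F=+\infty$ elsewhere in $L^1(\Omega)$.*

*(i) If $u_\varepsilon\to u$ in the matrix, then $\liminf F_\varepsilon(u_\varepsilon)\ge F(u)$.*

*(ii) For every $u\in L^1(\Omega)$ there are $u_\varepsilon\to u$ in $L^1(\Omega)$ with $\limsup F_\varepsilon(u_\varepsilon)\le F(u)$.*

*(iii) We have $\hat f(\xi)\le f(\xi)\le\min\{|\xi|^2,\hat f(\xi)+n\ell\}$. Moreover, $f(\xi)=|\xi|^2$ whenever $32n|\xi|^2<\ell$.*

*In particular, $f=\hat f$ if $\ell=0$, and $f(\xi)=|\xi|^2$ if $\ell=\infty$. In these two cases the whole family Γ-converges.*

This contains the main theorem of [PSZ] (Theorem 3.7 of the arXiv version, to which our comparisons refer).

### Previous work

Scardia [S] found the three regimes for an unbreakable matrix. The perforated medium was homogenized by Focardi, Gelli and Ponsiglione [FGP] and by Cagnetti and Scardia [CS]. See also Barchiesi and Focardi [BF], who avoid extension operators, Braides and Solci [BS], and Zeppieri's survey [Z].

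The simplest proof known to me for the present functional is that of [PSZ]. Besides the homogenization of the perforated medium, it uses:

- for the existence and form of the limit, the $SBV$ extension theorem [CS], the localization method with a modified fundamental estimate, and the representation theorem [BFLM];
- for the surface density, the homogenization theorem [BDV] and a regularity lemma of Congedo and Tamanini for minimal partitions;
- for $\ell=\infty$, a classification into good and bad cells, the De Giorgi–Carriero–Leaci elimination property, and an auxiliary Γ-convergence argument from [S].

The later paper [PSZ2] on random perforations still uses the extension theorem and the Congedo–Tamanini lemma.

### What is new

We use none of these results. Three observations replace them.

1. The circulation of $\nabla u$ vanishes around a square whose boundary misses $S_u$. With Cauchy–Schwarz, this settles $\ell=\infty$ (Lemma 3). It also gives an explicit radius for the identity $f(\xi)=|\xi|^2$ near $0$, which is stated in [PSZ] without one.
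2. A crack can be built from copies of one fixed pattern. Its part inside the inclusions then costs $O(\beta_\varepsilon)$, so no uniform extension estimate is needed (Lemma 5).
3. Bulk correctors can simply be added to a function that already has the right cracks. This replaces localization and integral representation (Section 5).

The proof occupies Sections 2–5. Section 6, which is not needed for Theorem 1, shows that $f$ is independent of the subsequence also for $0<\ell<\infty$. This was left open in [PSZ].

Several devices are borrowed. The lower bound follows the blow-up method [FM] and uses the coarea formula as in [BDV]. Reflection across a crack comes from [FL], functions constant on the inclusions from [BG], and cutting out the inclusions from [S, PSZ]. Averaging over cells and tiling by almost optimal patterns are classical. Lemma 3 is akin to the curl estimate of [CGP].

### Standard facts

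We use the calculus rules, the coarea formula, the Poincaré inequality and compactness in $BV$, the rectifiability of $S_u$, and differentiation of measures. All are in [AFP, Chapters 2–3].

We also use slicing [AFP, §3.11]. Let $A$ be bounded and open, and let $u\in L^\infty(A)$. Let $MS_i(u,A)$ be the integral, over all lines $L$ parallel to $e_i$, of the one-dimensional Mumford–Shah energy of $u$ on $A\cap L$. Then $u\in SBV^2(A)$ if and only if every $MS_i(u,A)$ is finite. In that case almost every slice has approximate derivative $\partial_iu$ and jump set $S_u\cap L$, and
$$MS_i(u,A)=\int_A|\partial_iu|^2+\int_{S_u\cap A}|\nu_u\cdot e_i|\,d\mathcal H,\qquad\text{so}\quad MS_i\le MS\le\sum_iMS_i .$$
By Fatou's lemma and lower semicontinuity in one dimension, $MS_i(\cdot,A)$ is $L^1$-lower semicontinuous along uniformly bounded sequences.

For each $i$ fix an index $j\neq i$ and put
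$$Z_i=\{x:\ x_j\in(\tfrac14,\tfrac34)+\mathbb Z\}\subset P .$$
This set is a union of lines parallel to $e_i$. The sets $Z_i$ and $Z_i+e_j/2$ partition $\mathbb R^n$ up to a null set.

Finally, $F_\varepsilon$ decreases under truncation and is invariant under translations by $\varepsilon\mathbb Z^n$. Since $S_{v+w}\subset S_v\cup S_w$, on any set we have
$$F_\varepsilon(v+w)\le F_\varepsilon(v)+2\int\nabla v\cdot\nabla w+F_\varepsilon(w)\le\Big(\sqrt{F_\varepsilon(v)}+\sqrt{F_\varepsilon(w)}\Big)^2.\tag{1}$$

## 2. The bulk density

Let $\mathcal A_\rho=\{\psi\in SBV^2(\mathbb R^n):\operatorname{supp}\psi\subset Q_\rho,\ |\psi|\le\rho\}$ and
$$f_{\varepsilon,\rho}(\xi)=\rho^{-n}\inf_{\psi\in\mathcal A_\rho}F_\varepsilon(u_\xi+\psi,Q_\rho)
=|\xi|^2+\rho^{-n}\inf_{\psi\in\mathcal A_\rho}\Big\{2\xi\cdot\!\int\nabla\psi+F_\varepsilon(\psi,Q_\rho)\Big\}.\tag{2}$$
Then $0\le f_{\varepsilon,\rho}(\xi)\le|\xi|^2$, and $f_{\varepsilon,\rho}(\xi)-|\xi|^2$ is concave. Hence these functions are locally equi-Lipschitz.

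By Arzelà–Ascoli, choose a subsequence of the given $\varepsilon$'s along which $f_{\varepsilon,\rho}\to f_\rho$ for every $\rho\in\{1,\frac12,\frac13,\dots\}$. Then choose a sequence of such $\rho\to0$ along which $f_\rho\to f$. Both convergences are locally uniform, and $0\le f(\xi)\le|\xi|^2$. In Sections 2, 4 and 5, $\varepsilon$ and $\rho$ run through these sequences.

**Lemma 2.** *If $\psi_\varepsilon\in SBV^2(Q_\rho)$ and $\|\psi_\varepsilon\|_{L^1(Q_\rho\cap\varepsilon P)}\to0$, then*
$$\liminf_{\varepsilon\to0}F_\varepsilon(u_\xi+\psi_\varepsilon,Q_\rho)\ge\rho^nf_\rho(\xi).$$

*Proof.* We may assume that the energies are bounded. Take a smooth periodic $p$ with $p=-u_\xi$ on $Q_{1/2}$, and let $p_\varepsilon=\varepsilon p(\cdot/\varepsilon)$. Then $\xi+\nabla p_\varepsilon$ is bounded and vanishes in the inclusions. Set
$$\delta_\varepsilon=\varepsilon+\|\psi_\varepsilon-p_\varepsilon\|_{L^1(Q_\rho\cap\varepsilon P)}^{1/2},\qquad
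\phi_\varepsilon=p_\varepsilon+\pi_{\delta_\varepsilon}(\psi_\varepsilon-p_\varepsilon).$$
Then $\phi_\varepsilon\to0$ uniformly and $S_{\phi_\varepsilon}\subset S_{\psi_\varepsilon}$. The gradient has changed only on $\{|\psi_\varepsilon-p_\varepsilon|>\delta_\varepsilon\}$, where it is now $\nabla p_\varepsilon$. By Chebyshev's inequality, this set meets $\varepsilon P$ in measure at most $\delta_\varepsilon$. Thus
$$F_\varepsilon(u_\xi+\phi_\varepsilon,Q_\rho)\le F_\varepsilon(u_\xi+\psi_\varepsilon,Q_\rho)+o(1).$$

Fix $\zeta\in C_c^\infty(Q_\rho;[0,1])$. For small $\varepsilon$ we have $\zeta\phi_\varepsilon\in\mathcal A_\rho$, and
$$\xi+\nabla(\zeta\phi_\varepsilon)=\zeta(\xi+\nabla\phi_\varepsilon)+(1-\zeta)\xi+\phi_\varepsilon\nabla\zeta .$$
The last term tends to $0$ uniformly, so convexity gives
$$\rho^nf_{\varepsilon,\rho}(\xi)\le F_\varepsilon(u_\xi+\phi_\varepsilon,Q_\rho)+|\xi|^2\int_{Q_\rho}(1-\zeta)+o(1).$$
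Let $\varepsilon\to0$, and then $\zeta\uparrow1$. ∎

**Lemma 3 (circulation estimate).** *If $\psi\in SBV^2(\mathbb R^n)$ is bounded and has compact support, then for every $i$*
$$\Big|\int_{\mathbb R^n}\partial_i\psi\Big|\le\Big(4\|\psi\|_\infty+\sqrt{8\varepsilon/\beta_\varepsilon}\Big)F_\varepsilon(\psi,\mathbb R^n).$$

*Proof.* Say $i=1$ and $j=2$. Put $Z=\varepsilon Z_1$ and $h=\varepsilon/2$. On almost every line parallel to $e_1$, the integral of $\partial_1\psi$ is minus the sum of the jumps. Hence
$$\Big|\int_Z\partial_1\psi\Big|\le2\|\psi\|_\infty\mathcal H(S_\psi\cap Z)\le2\|\psi\|_\infty F_\varepsilon(\psi,\mathbb R^n).\tag{3}$$

Consider the normalized circulation around the square $x+[0,h]e_1+[0,h]e_2$:
$$c(x)=\frac1h\int_0^h\big[\partial_1\psi(x+te_1)+\partial_2\psi(x+he_1+te_2)-\partial_1\psi(x+he_2+te_1)-\partial_2\psi(x+te_2)\big]dt .$$
Integrate over $Z$. Since $Z$ is invariant under translations along $e_1$, the two $\partial_2\psi$ terms cancel, and
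$$\int_Zc=\int_Z\partial_1\psi-\int_{Z+he_2}\partial_1\psi=2\int_Z\partial_1\psi-\int_{\mathbb R^n}\partial_1\psi .\tag{4}$$

By slicing, $c(x)=0$ for almost every $x$ such that the four sides miss $S_\psi$. Also by slicing, the set of $x$ for which a given side meets $S_\psi$ has measure at most $h\mathcal H(S_\psi)$. Since $\|c\|_2\le4\|\nabla\psi\|_2$, Cauchy–Schwarz gives
$$\|c\|_1\le4\|\nabla\psi\|_2\sqrt{2\varepsilon\mathcal H(S_\psi)}\le\sqrt{8\varepsilon/\beta_\varepsilon}\,\big(\|\nabla\psi\|_2^2+\beta_\varepsilon\mathcal H(S_\psi)\big).$$
The last bracket is at most $F_\varepsilon(\psi,\mathbb R^n)$. Combine this with (3) and (4). ∎

**Proposition 4.** *The function $f$ satisfies Theorem 1(iii).*

*Proof.* **The identity $f(\xi)=|\xi|^2$.** Suppose $32n|\xi|^2<\ell$. For small $\rho$ and $\varepsilon$,
$$2\sqrt n\,|\xi|\big(4\rho+\sqrt{8\varepsilon/\beta_\varepsilon}\big)\le1 .$$
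By Lemma 3, the expression in braces in (2) is then nonnegative. So $f_{\varepsilon,\rho}(\xi)=|\xi|^2$.

**The bound $f\le\hat f+n\ell$.** Extend a competitor $w$ for $\hat f(\xi)$ to a periodic function in $H^1_{\rm loc}(\mathbb R^n)$. Fix $s<1/2$ and redefine $w=-u_\xi$ in $Q_s$, periodically. Lemma 2 with $\psi_\varepsilon=\varepsilon w(\cdot/\varepsilon)$ gives
$$f_\rho(\xi)\le\int_{Q\setminus Q_s}|\xi+\nabla w|^2+2ns^{n-1}\ell .$$
Let $\rho\to0$ and $s\uparrow1/2$, and minimize over $w$.

**The bound $f\ge\hat f$.** Choose a sequence of triples $(\varepsilon,\rho,\psi)$ with $\rho\to0$, $\varepsilon/\rho\to0$, $\psi\in\mathcal A_\rho$ and $\rho^{-n}F_\varepsilon(u_\xi+\psi,Q_\rho)\to f(\xi)$. Let $N$ be the number of cells $\varepsilon(k+Q)$ that meet $Q_\rho$, so that $N\varepsilon^n/\rho^n\to1$. Define the periodic function
$$w(y)=\frac1{N\varepsilon}\sum_{k\in\mathbb Z^n}\psi(\varepsilon(y+k)).$$
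Jensen's inequality gives $\int_Q|\xi+\nabla w|^2\le f(\xi)+o(1)$. Moreover,
$$|D^sw|\big(P\cap[-\tfrac12,\tfrac12)^n\big)\le\frac{|D^s\psi|(\varepsilon P)}{N\varepsilon^n}\le2\rho\,\frac{F_\varepsilon(u_\xi+\psi,Q_\rho)}{N\varepsilon^n}\to0 .$$

Apply the Poincaré inequality and $BV$ compactness on the connected Lipschitz set $Q\cap P$. After subtracting constants, a subsequence of the $w$'s converges in $L^1_{\rm loc}(P)$ to a periodic function $\bar w$. The singular parts disappear in the limit, so in $P$ the distributional gradient of $\bar w$ is the weak $L^2_{\rm loc}$ limit of $\nabla w$. Hence $\bar w\in H^1_{\rm per}(Q\cap P)$ and
$$\hat f(\xi)\le\int_{Q\cap P}|\xi+\nabla\bar w|^2\le f(\xi).\qquad∎$$

## 3. The surface density

In this section $\varepsilon\to0$ is any sequence. For the moment, let $\hat g(\nu)$ mean $\liminf_Tg_T(\nu)$.

**Lemma 5.** *Let $0<\eta<1/(4\sqrt n)$ and let $\gamma:\nu^\perp\to\mathbb R$ be $\eta$-Lipschitz. Put $G=\{y+t\nu:\ y\in\nu^\perp,\ t>\gamma(y)\}$ and $\Gamma=\partial G$. For every bounded open $U$ there are sets $E_\varepsilon$ of locally finite perimeter with $E_\varepsilon\triangle G\Subset U$, $|E_\varepsilon\triangle G|\to0$ and*
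$$\limsup_{\varepsilon\to0}\int_{U\cap\partial^*E_\varepsilon}b_\varepsilon\,d\mathcal H\le(\hat g(\nu)+C\eta)\,\mathcal H(\Gamma\cap U),\qquad C=C(n).$$

*Proof.* **One pattern.** Take a large $T_0$ and a competitor $E$ for $g_{T_0}(\nu)$ with
$$\mathcal H(\partial^*E\cap T_0Q^\nu\cap P)\le(\hat g(\nu)+\eta)T_0^{n-1}.$$
Cut each closed inclusion that meets $T_0Q^\nu$ into the $2n$ pyramids spanned by its centre and its faces. Redefine $E$ in each pyramid by reflection across the base. This preserves $E\cap P$, keeps the perimeter locally finite, and makes $\mathcal H(\partial^*E\cap\partial P)=0$.

Put $T=T_0+2\sqrt n$. If $T_0$ is large enough, then $T\ge1/\eta$ and
$$E\triangle H^\nu\Subset TQ^\nu,\qquad\mathcal H(\partial^*E\cap TQ^\nu\cap\overline P)\le(\hat g(\nu)+2\eta)T^{n-1}.$$
From now on $E$ and $T$ are fixed.

**Copies along $\Gamma$.** Tile $\nu^\perp$ by cubes of side $\varepsilon(T+2\sqrt n)$ with edges parallel to those of $Q^\nu$. For each tile, choose $z\in\varepsilon\mathbb Z^n$ nearest to the point of $\Gamma$ above its centre. The closed cube $C_z=z+\varepsilon T\overline{Q^\nu}$ projects into the interior of the tile, so these cubes are disjoint. Over the projection of $C_z$, the graph $\Gamma$ stays within distance
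$$2\sqrt n\,\eta\varepsilon T<\varepsilon T/2$$
of the plane $z+\nu^\perp$. In particular, $\mathcal H(\Gamma\cap C_z)\ge(\varepsilon T)^{n-1}$.

Define $E_\varepsilon=z+\varepsilon E$ in each $C_z\subset U$, and $E_\varepsilon=G$ elsewhere. At most $(\varepsilon T)^{1-n}\mathcal H(\Gamma\cap U)$ cubes are used, so $|E_\varepsilon\triangle G|\to0$. Above the tile of a used cube, the cost divided by $(\varepsilon T)^{n-1}$ is at most the sum of:

- $\hat g(\nu)+2\eta+\beta_\varepsilon T^{1-n}\mathcal H(\partial^*E\cap TQ^\nu)$, from the interior of $C_z$;
- $C\eta$, from the mismatch between $G$ and $z+H^\nu$ on the lateral faces of $C_z$;
- $C/T\le C\eta$, from the part of $\Gamma$ outside $C_z$.

The term containing $\beta_\varepsilon$ tends to $0$. The part of $\Gamma\cap U$ above the other tiles lies within $C\varepsilon T$ of $\partial U$, so its measure also tends to $0$. ∎

Apply the lemma with $G=H^{\nu'}$ and $U=Q^{\nu'}$, where $|\nu'-\nu|\le\eta/2$. Rescaling gives
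$$\limsup_{T\to\infty}g_T(\nu')\le\hat g(\nu)+C\eta .$$
Hence the limit defining $\hat g$ exists, is independent of the choice of $Q^\nu$, and is continuous in $\nu$. Taking complements shows that $\hat g$ is even.

## 4. The lower bound

We prove Theorem 1(i). Passing to a subsequence, assume $F_\varepsilon(u_\varepsilon)\to\Lambda<\infty$. It suffices to show, when $|u_\varepsilon|\le M$ and $|u|\le M$, that
$$u\in SBV^2(\Omega),\qquad MS(u)\le2n\Lambda,\qquad F(u)\le\Lambda .$$
Indeed, in general we apply this to the truncations. The second bound is uniform in $M$ and gives $u\in GSBV^2(\Omega)$. Then $F(\pi_Mu)\uparrow F(u)$ by monotone convergence, because $f(0)=0$.

**Step 1: $u\in SBV^2(\Omega)$.** Fix $i$ and an open set $A\Subset\Omega$. Let $v_\varepsilon=u_\varepsilon$ on $\varepsilon Z_i$, and $v_\varepsilon=u_\varepsilon(\cdot+\varepsilon e_j/2)$ elsewhere. Only values of $u_\varepsilon$ on lines in the matrix are used, each at most twice. Hence $v_\varepsilon\to u$ in $L^1(A)$ and $MS_i(v_\varepsilon,A)\le2F_\varepsilon(u_\varepsilon)$. By lower semicontinuity, $MS_i(u,A)\le2\Lambda$. Sum over $i$ and let $A\uparrow\Omega$.

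**Step 2: reduction to densities.** Along a further subsequence, the measures $\mu_\varepsilon=F_\varepsilon(u_\varepsilon,\cdot)$ converge weakly\* to a measure $\mu$ with $\mu(\Omega)\le\Lambda$. Let $a$ and $\theta$ be its densities with respect to the mutually singular measures $\mathcal L^n$ and $\mathcal H|_{S_u}$. It remains to show that $a\ge f(\nabla u)$ and $\theta\ge\hat g(\nu_u)$.

By differentiation of measures and rectifiability,
$$a(x)=\lim_{\rho\to0}\frac{\mu(x+\overline Q_\rho)}{\rho^n}\quad\text{a.e. in }\Omega,\qquad
\theta(x)=\lim_{\rho\to0}\frac{\mu(x+\rho\overline{Q^{\nu_u(x)}})}{\rho^{n-1}}\quad\mathcal H\text{-a.e. on }S_u .$$
Given $x$, choose $x_\varepsilon\in\varepsilon\mathbb Z^n$ with $x_\varepsilon\to x$. For compact $K$ with $x+K\subset\Omega$, we have $\limsup\mu_\varepsilon(x_\varepsilon+K)\le\mu(x+K)$.

**Step 3: bulk points.** Let $\xi=\nabla u(x)$. Apply Lemma 2 to $\psi_\varepsilon=(u_\varepsilon-u)(x_\varepsilon+\cdot)$, and apply (1) to $u_\varepsilon+(u_\xi-u)$. This gives
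$$\sqrt{\rho^nf_\rho(\xi)}\le\sqrt{\mu(x+\overline Q_\rho)}+\sqrt{MS(u_\xi-u,\,x+\overline Q_\rho)} .$$
Almost every $x$ is an $L^2$-Lebesgue point of $\nabla u$ with $\mathcal H(S_u\cap(x+\overline Q_\rho))=o(\rho^n)$. At such a point the last term is $o(\rho^{n/2})$. Thus $f(\nabla u)\le a$ almost everywhere.

**Step 4: jump points.** Let $x$ be a jump point at which the limit $\theta(x)$ exists and is finite, and let $\nu=\nu_u(x)$. Choose a Lipschitz function $\tau:\mathbb R\to[0,1]$ with $\tau(u^-(x))=0$ and $\tau(u^+(x))=1$. For $\zeta\in C_c^\infty(Q^\nu;[0,1])$, put
$$w_\varepsilon(y)=\zeta(y/\rho)\,\tau(u_\varepsilon(x_\varepsilon+y))+(1-\zeta(y/\rho))\,\chi_{H^\nu}(y).$$
For almost every $t\in(0,1)$, the set $\varepsilon^{-1}\{w_\varepsilon>t\}$ is a competitor for $g_{\rho/\varepsilon}(\nu)$.

Write $m_\varepsilon=\mu_\varepsilon(x_\varepsilon+\rho Q^\nu)$. The jumps of $\tau(u_\varepsilon)$ have size at most $1$. So the coarea formula, the product rule and Cauchy–Schwarz give
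$$\begin{aligned}\rho^{n-1}g_{\rho/\varepsilon}(\nu)&\le|Dw_\varepsilon|(\rho Q^\nu\cap\varepsilon P)\\
&\le m_\varepsilon+\operatorname{Lip}(\tau)\sqrt{\rho^nm_\varepsilon}+\rho^{n-1}\int_{Q^\nu\cap\nu^\perp}(1-\zeta)\,d\mathcal H\\
&\qquad+\frac{\|\nabla\zeta\|_\infty}\rho\int_{\rho Q^\nu\cap\varepsilon P}|\tau(u_\varepsilon(x_\varepsilon+y))-\chi_{H^\nu}(y)|\,dy .\end{aligned}$$

Take the upper limit as $\varepsilon\to0$. The second term becomes $O(\rho^{n-1/2})$. The last integral becomes at most $\int_{\rho Q^\nu}|\tau(u(x+y))-\chi_{H^\nu}(y)|\,dy$, which is $o(\rho^n)$ because $x$ is a jump point. Divide by $\rho^{n-1}$, let $\rho\to0$, and then let $\zeta\uparrow1$. We obtain $\hat g(\nu)\le\theta(x)$. ∎

## 5. The recovery sequence

We prove Theorem 1(ii). By truncation and a diagonal argument, we may assume $u\in SBV^2(\Omega)\cap L^\infty(\Omega)$.

**Step 1: moving the cracks.** We construct $v_\varepsilon\in SBV^2(\Omega)$ such that
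$$v_\varepsilon\to u\text{ in }L^1,\qquad\nabla v_\varepsilon\to\nabla u\text{ in }L^2,\qquad\limsup_{\varepsilon\to0}\int_{S_{v_\varepsilon}}b_\varepsilon\,d\mathcal H\le\int_{S_u}\hat g(\nu_u)\,d\mathcal H.\tag{5}$$

Fix a small $\eta>0$. Since $S_u$ is rectifiable and $\hat g$ is continuous and even, there are finitely many disjoint compact sets $K_i\subset S_u$ such that:

- $\mathcal H(S_u\setminus\bigcup_iK_i)<\eta$;
- $K_i$ lies in the graph $\Gamma_i$ of an $\eta$-Lipschitz function $\gamma_i:\nu_i^\perp\to\mathbb R$;
- $\hat g(\nu_i)\le\hat g(\nu_u)+\eta$ on $K_i$.

Let $G_i$ be the region above $\Gamma_i$. The reflection
$$R_i(y+t\nu_i)=y+(2\gamma_i(y)-t)\nu_i$$
is a $2$-Lipschitz involution that fixes $\Gamma_i$ pointwise. Choose disjoint open sets $U_i$ with $K_i\subset U_i\Subset\Omega$ and $\sum_i\mathcal H((\Gamma_i\cap U_i)\setminus K_i)<\eta$. Replacing $U_i$ by $U_i\cap R_i(U_i)$, we may assume $R_i(U_i)=U_i$.

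On $U_i$ define
$$u_i'=\chi_{G_i}u+(1-\chi_{G_i})\,u\circ R_i,\qquad u_i''=\chi_{G_i}\,u\circ R_i+(1-\chi_{G_i})u .$$
Both functions lie in $SBV^2(U_i)$, and each has equal traces on the two sides of $\Gamma_i$. Up to null sets, their jump sets therefore lie in $(S_u\cap U_i)\setminus\Gamma_i$ and its reflection. Summed over $i$, these sets have measure at most $C\eta$.

Let $E_{i,\varepsilon}$ be given by Lemma 5 for $G_i$ and $U_i$. Set
$$v_\varepsilon=u_i'\ \text{ on }U_i\cap E_{i,\varepsilon},\qquad v_\varepsilon=u_i''\ \text{ on }U_i\setminus E_{i,\varepsilon},\qquad v_\varepsilon=u\ \text{ elsewhere}.$$
Then $v_\varepsilon$ differs from $u$ only on the sets $E_{i,\varepsilon}\triangle G_i\Subset U_i$. These have vanishing volume, and on them $v_\varepsilon$ equals the fixed function $u\circ R_i$. This gives the two convergences in (5). Also,
$$\begin{aligned}\limsup_{\varepsilon\to0}\int_{S_{v_\varepsilon}}b_\varepsilon\,d\mathcal H&\le\sum_i(\hat g(\nu_i)+C\eta)\,\mathcal H(\Gamma_i\cap U_i)+C\eta\\&\le\int_{S_u}\hat g(\nu_u)\,d\mathcal H+C\eta\,(1+\mathcal H(S_u)).\end{aligned}$$
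A diagonal argument as $\eta\to0$ yields (5).

**Step 2: adding the correctors.** Consider the disjoint closed cubes $x_i+\overline Q_\rho\subset\Omega$ with $x_i\in(\rho+\rho^2)\mathbb Z^n$. Let $\xi_i$ be the mean of $\nabla u$ on the $i$th cube. Then
$$\Xi_\rho:=\sum_i\xi_i\chi_{x_i+Q_\rho}\to\nabla u\quad\text{in }L^2(\Omega)\text{ as }\rho\to0 .$$

Fix $\rho$, and move each $x_i$ to a nearest point $x_{i,\varepsilon}\in\varepsilon\mathbb Z^n$. For small $\varepsilon$ the cubes remain disjoint and inside $\Omega$. The resulting step function $\Xi_{\rho,\varepsilon}$ tends to $\Xi_\rho$ in $L^2$.

Choose $\psi_{i,\varepsilon}\in\mathcal A_\rho$ attaining the infimum in (2) for $\xi_i$ up to $o(1)$, and put $\psi_\varepsilon=\sum_i\psi_{i,\varepsilon}(\cdot-x_{i,\varepsilon})$. Then $|\psi_\varepsilon|\le\rho$, and (2) gives
$$2\int\Xi_{\rho,\varepsilon}\cdot\nabla\psi_\varepsilon+F_\varepsilon(\psi_\varepsilon)\to\int_\Omega\big(f_\rho(\Xi_\rho)-|\Xi_\rho|^2\big).$$
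The limit is nonpositive, so $\limsup\|\nabla\psi_\varepsilon\|_2\le2\|\Xi_\rho\|_2$. By (1) and (5),
$$\begin{aligned}\limsup_{\varepsilon\to0}F_\varepsilon(v_\varepsilon+\psi_\varepsilon)\le{}&\int_\Omega\big(|\nabla u|^2-|\Xi_\rho|^2+f_\rho(\Xi_\rho)\big)+\int_{S_u}\hat g(\nu_u)\,d\mathcal H\\&+4\|\nabla u-\Xi_\rho\|_2\|\Xi_\rho\|_2 .\end{aligned}$$

Recall that $f_\rho\to f$ locally uniformly and $0\le f_\rho(\xi)\le|\xi|^2$. So the right-hand side tends to $F(u)$ as $\rho\to0$. Since $|\psi_\varepsilon|\le\rho$, a diagonal argument proves (ii).

If $\ell\in\{0,\infty\}$, part (iii) identifies $F$ independently of the subsequence. The usual subsequence principle then gives (i) and (ii) for the whole family. This completes the proof of Theorem 1. ∎

## 6. Complement: the critical regime needs no subsequence

**Proposition 6.** *For $0<\ell<\infty$, too, $f$ is independent of the subsequence. Hence the whole family $F_\varepsilon$ Γ-converges.*

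*Proof.* The Γ-limit $F$ is $L^1$-lower semicontinuous, so $f$ is convex. It therefore suffices to determine its Legendre transform. We use a superadditive problem without boundary conditions, a device familiar from convex homogenization (see [AS]).

By (2), $f$ does not depend on $\Omega$, so take $\Omega=Q$. We may also take $\beta_\varepsilon=\ell\varepsilon$, which changes $F_\varepsilon$ by a factor $1+o(1)$. Fix $\sigma\in\mathbb R^n$ and define
$$L_\varepsilon(u)=2\sum_i\sigma_i\int_{Q\cap\varepsilon Z_i}\partial_iu,\qquad m(\varepsilon)=\inf_{SBV^2(Q)}(F_\varepsilon-L_\varepsilon).$$
The bulk integrand of $F_\varepsilon-L_\varepsilon$ is at least $-|\sigma|^2$, so $-|\sigma|^2\le m(\varepsilon)\le0$.

**(a) The full limit $m_0=\lim_{\varepsilon\to0}m(\varepsilon)$ exists.** Let $\varepsilon<\delta$, $r=\varepsilon/\delta$ and $z\in\varepsilon\mathbb Z^n$. Rescale $u$ to $u(z+r\,\cdot)/r$ and divide the energy by $r^n$. The period becomes $\delta$, and the two toughnesses become $1/r\ge1$ and $\ell\delta$. Hence each cube $z+Q_r\subset Q$ contributes at least $r^nm(\delta)$ to $(F_\varepsilon-L_\varepsilon)(u)$.

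Such cubes, with spacing $\varepsilon\lceil1/\delta\rceil$, fill $Q$ up to volume $n\delta+o(1)$. Therefore
$$\liminf_{\varepsilon\to0}m(\varepsilon)\ge m(\delta)-n\delta|\sigma|^2 .$$
Taking the upper limit as $\delta\to0$ proves (a).

**(b) Continuity of the linear term.** Let $u_\varepsilon,u\in SBV^2(Q)$, with $u_\varepsilon\to u$ in the matrix and $F_\varepsilon(u_\varepsilon)$ bounded. We claim that $L_\varepsilon(u_\varepsilon)\to\int_Q\sigma\cdot\nabla u$.

The numbers $L_\varepsilon(u)$ have this limit, because $\chi_{\varepsilon Z_i}\rightharpoonup1/2$. Put $\psi=u_\varepsilon-u$. Integrating along lines as in (3) gives $|L_\varepsilon(\pi_t\psi)|\le Ct$, uniformly in $\varepsilon$. For fixed $t>0$,
$$|L_\varepsilon(\psi-\pi_t\psi)|\le C\|\nabla\psi\|_2\,\big|\{|\psi|>t\}\cap\varepsilon P\big|^{1/2}\to0 .$$
Letting $t\to0$ proves the claim.

**(c) Identification of $m_0$.** Work along any subsequence given by Theorem 1. The recovery sequence for $u_\xi$, together with (b), gives $m_0\le f(\xi)-\sigma\cdot\xi$.

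Conversely, take almost minimizers $u_\varepsilon$ for $m(\varepsilon)$. Their energies are bounded, since $|L_\varepsilon|\le2|\sigma|\sqrt{F_\varepsilon}$. For $M>0$, the coarea formula gives
$$\int_0^M\sum_{k\in\mathbb Z}\mathcal H\big((Q\cap\partial^*\{u_\varepsilon>t+kM\})\setminus S_{u_\varepsilon}\big)\,dt=\int_Q|\nabla u_\varepsilon|\le C .$$
So for a suitable $t$, the function $\tilde u_\varepsilon=(u_\varepsilon-t)\bmod M$ lies in $SBV^2(Q)$, has the same approximate gradient, and has at most $C/M$ more energy.

For fixed $M$, both $\|\tilde u_\varepsilon\|_\infty$ and $|D\tilde u_\varepsilon|(Q\cap\varepsilon P)$ are bounded. On each cell contained in $Q$, replace $\tilde u_\varepsilon$ by its mean over the matrix part of that cell, and use $0$ on the remaining cells. By the Poincaré inequality on pairs of adjacent perforated cells, these step functions are bounded in $BV(Q)$ and differ from $\tilde u_\varepsilon$ by $O(\varepsilon)$ in $L^1(Q\cap\varepsilon P)$.

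Hence a subsequence of $\tilde u_\varepsilon$ converges in the matrix to a bounded function $u$. By Theorem 1(i), $u\in SBV^2(Q)$, and with (b) we get
$$m_0+C/M\ge\int_Q\big(f(\nabla u)-\sigma\cdot\nabla u\big)\ge\inf_\xi\big(f(\xi)-\sigma\cdot\xi\big).$$
Letting $M\to\infty$ gives $f^*(\sigma)=-m_0$. By (a), this number is independent of the subsequence, and therefore so is $f=f^{**}$. ∎
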